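\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A short proof of the non-homogeneous $Tb$ theorem]{Non-homogeneous $Tb$ theorem and averaged martingales on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $Tb$ theorem of Hyt\"onen and Martikainen for upper doubling measures on geometrically doubling regular quasimetric spaces. The main observation is that the expectation of an adapted martingale over a random dyadic system has a fractional Haj{\l}asz gradient, even if the measure is not doubling. This removes the need for good and bad cubes, for surgery on adjacent cubes, and for random coverings by balls.
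\end{abstract}

\maketitle

\section{Introduction}

The non-homogeneous $Tb$ theorem of Nazarov, Treil and Volberg \cite{NTV} was extended by Hyt\"onen and Martikainen \cite{HM} to upper doubling measures on quasimetric spaces. In that proof, two functions are expanded in two independent random dyadic systems, the bad cubes are discarded, and the remaining pairs of cubes are sorted into separated, nested and adjacent ones. Each class has its own estimate. The last one requires a second random construction, an almost-covering by balls, and a splitting of each matrix element into twelve terms. The purpose of this paper is to prove the same theorem, under the same hypotheses, without estimating any matrix indexed by pairs of cubes.

Parts of the theory have been simplified since \cite{HM}. Easier constructions of the random cubes were found by Hyt\"onen and Kairema \cite{HK}, Auscher and Hyt\"onen \cite{AH}, and Hyt\"onen and Tapiola \cite{HT}. In $\R^n$, the non-homogeneous $T1$ theorem has been derived from dyadic representation formulas by Volberg \cite{Vo} and by Grau de la Herr\'an and Hyt\"onen \cite{GH}; these rely on good cubes. Tolsa \cite{To} had earlier proved it with no randomness at all, through a delicate construction of smooth approximations of the identity. Another route to $Tb$ theorems passes through suppressed kernels and big pieces \cite{MV}. The vector-valued and local theorems on metric spaces in \cite{Ma,MMP} build on the machinery of \cite{HM}. For the theorem in its full generality, the simplest earlier proof known to us is that of \cite{HM} with one of the newer constructions of the cubes.

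Here is the strategy. Write $\T(\varphi,\psi)=\langle T(b_1\varphi),b_2\psi\rangle$. We take a single random dyadic system, and let $F_k$ and $G_k$ be the \emph{expectations}, over this system, of the $b_1$-adapted martingale of $\varphi$ and the $b_2$-adapted martingale of $\psi$. Then
\[
 \T(\varphi,\psi)=\sum_k\big[\T(F_{k+1}-F_k,G_k)+\T(F_{k+1},G_{k+1}-G_k)\big],
\]
and the two halves are symmetric. In the first half, $F_{k+1}-F_k$ is an average of martingale differences, and so it has cancellation. The other function $G_k$ is smooth: a small ball is rarely cut by the random cubes, and the Cauchy--Schwarz inequality converts this into a pointwise gradient bound (Proposition~\ref{average}). On each cube we subtract a constant from $G_k$. The constants form a paraproduct (Lemma~\ref{para}), and everything else is covered by one estimate on one ball (Lemma~\ref{local}).

Many of the ingredients are borrowed. Adapted martingales and their square function come from Coifman, Jones and Semmes \cite{CJS}, the telescoping is that of Beylkin, Coifman and Rokhlin \cite{BCR}, and the gradients are a fractional version of those of Haj{\l}asz \cite{Ha}. Smoothing by random partitions was used by Lee and Naor \cite{LN}. Closest to us, Auscher and Hyt\"onen \cite{AH} averaged indicators of random cubes to obtain H\"older splines, and from them wavelets for doubling measures. We average the whole martingale instead, so that the measures of different cubes never have to be compared. Our cubes follow \cite{HT} in having fixed centers and random parents, the latter being chosen by random shifts of the distances as in \cite{MPX}. Lemma~\ref{local} is in the spirit of Lemari\'e's estimates on spaces of positive smoothness \cite{Le}. The passage from BMO and weak boundedness to a testing condition, the Whitney argument for the paraproduct, and the absorption of a small multiple of $\|T\|$ go back to \cite{NTV}. The reduction to a metric and the use of regularity to separate balls are as in \cite{HM}.

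The theorem is stated in the next section and proved in the remaining ones. Apart from basic measure theory, we use only three results without proof: Schur's test, Doob's maximal inequality in $L^2$, and the metrization theorem of Mac\'ias and Segovia.

\section{Preliminaries and the main result}

The setting is that of \cite{HM}.

\subsection{The space and the measure}
Let $\rho$ be a quasimetric on $X$, so that $\rho(x,y)\le A_0(\rho(x,z)+\rho(z,y))$. We assume that it is \emph{regular}: to each $\epsilon>0$ there corresponds a finite $A(\epsilon)$ with
\[
 \rho(x,y)\le(1+\epsilon)\rho(x,z)+A(\epsilon)\rho(z,y).
\]
We also assume \emph{geometric doubling}: each ball $B_\rho(x,r)=\{y:\rho(x,y)<r\}$ is covered by $N$ balls of half the radius. A ball $B$ comes with a center and a radius $r_B$, and $tB$ is the concentric ball of radius $tr_B$.

The Borel measure $\mu$ is \emph{upper doubling}. This means that $\mu(B_\rho(x,r))\le\lambda(x,r)$, where $\lambda\colon X\times(0,\infty)\to(0,\infty)$ is non-decreasing in $r$ and satisfies $\lambda(x,2r)\le C_\lambda\lambda(x,r)$. We write $\|\cdot\|_2$ for the norm of $L^2(\mu)$ and $\langle f,g\rangle=\int fg\,d\mu$.

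\subsection{Calder\'on--Zygmund operators}
A \emph{standard kernel} is a measurable function $K$, defined off the diagonal, such that for some $C\ge1$ and $\alpha>0$ both $K(x,y)$ and its transpose $K(y,x)$ satisfy
\[
 |K(x,y)|\le\frac{C}{\lambda(y,\rho(x,y))},\qquad
 |K(x,y)-K(x,y')|\le\frac{C\rho(y,y')^\alpha}{\rho(x,y)^\alpha\lambda(y,\rho(x,y))},
\]
the second bound being required when $\rho(x,y)\ge C\rho(y,y')$. A \emph{Calder\'on--Zygmund operator} $T$ with kernel $K$ satisfies $Tf(x)=\int K(x,y)f(y)\,d\mu(y)$ for almost every $x$ off the support of $f$. We need this only for bounded $f$ of bounded support. The transpose $T^*$ is then an operator of the same kind, with the transposed kernel. For $u\in L^\infty(\mu)$, the functions $Tu$ and $T^*u$ are defined modulo constants by the customary formula, recalled in \eqref{defT} below.

\subsection{Accretivity}
Define $\beta$ by $2^\beta=3A_0^2$ and let $C_0=128^\beta$. If $\rho$ is a metric, take instead $\beta=1$ and $C_0=16$. We call $b\in L^\infty(\mu)$ \emph{accretive} if, for some $a>0$,
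\begin{equation}\label{accr}
 \Big|\int_Eb\,d\mu\Big|\ge a\mu(E)
\end{equation}
for every Borel set $E$ with $D\subset E\subset C_0D$ for some $\rho$-ball $D$. This includes the case $\operatorname{Re}b\ge a$. It also includes the weak accretivity of \cite{HM}, where the corresponding constants are $4000^\beta$ and $500$.

\subsection{BMO and weak boundedness}
For $\kappa,\Lambda>1$, the quantities $\|h\|_{BMO^2_\kappa(\mu)}$ and $\|S\|_{WBP_\Lambda}$ are the best constants in
\begin{align*}
 \inf_{c\in\mathbb C}\|1_D(h-c)\|_2&\le\|h\|_{BMO^2_\kappa(\mu)}\,\mu(\kappa D)^{1/2},\\
 |\langle S1_D,1_D\rangle|&\le\|S\|_{WBP_\Lambda}\,\mu(\Lambda D),
\end{align*}
where $D$ runs over the $\rho$-balls. Multiplication by $b$ is denoted by $M_b$.

\subsection{Implicit constants}
Constants, including those hidden in $\lesssim$, may depend on $N$, $A_0$, the function $A(\cdot)$, $C_\lambda$, $C$, $\alpha$, $\kappa$, $\Lambda$, and the accretivity constants and $L^\infty$ norms of the accretive functions. Any further dependence is shown by a subscript.

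\begin{thm}[Hyt\"onen--Martikainen]\label{main}
Suppose that $\mu$ is an upper doubling measure on a geometrically doubling regular quasimetric space, that $b_1,b_2$ are accretive, and that $\kappa,\Lambda>1$. For a Calder\'on--Zygmund operator $T$ which has a standard kernel and is bounded on $L^2(\mu)$, put
\[
 \Gamma=\|Tb_1\|_{BMO^2_\kappa(\mu)}+\|T^*b_2\|_{BMO^2_\kappa(\mu)}+\|M_{b_2}TM_{b_1}\|_{WBP_\Lambda}+1.
\]
Then $\|T\|\lesssim\Gamma$, and conversely $\Gamma\lesssim\|T\|+1$.
\end{thm}

\begin{rem}
(i) In \cite{HM} the converse is worded as domination of the three norms by $\|T\|$. An additive constant, which stands for the kernel bounds, has to be understood there. Indeed, on $\R$ with Lebesgue measure, let $\zeta\in C_c^\infty$ equal $1$ near the origin. The kernels $t\zeta(x)\zeta(y)e^{-ixy/t}$ are standard uniformly in $t\in(0,1)$, and $\|T\|\lesssim t^{3/2}$ by Plancherel's theorem. But for small $t$ the function $T1(x)=t\zeta(x)\hat\zeta(x/t)$ has mean oscillation $\gtrsim t$ on $(-t,t)$.

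(ii) The hypotheses are unchanged when $(T,b_1,b_2)$ is replaced by $(T^*,b_2,b_1)$. Each estimate below therefore has a transposed version, which we use freely. We keep the notation $\T(\varphi,\psi)=\langle T(b_1\varphi),b_2\psi\rangle$.
\end{rem}

\section{Reduction to metric spaces}

By Mac\'ias and Segovia \cite[proof of Theorem 2]{MS}, there is a metric $d$ on $X$ with $d\le\rho^{1/\beta}\le8d$. If $\rho$ is a metric, we take $d=\rho$. From now on a \emph{ball} is a $d$-ball $B(z,r)$. The $\rho$-balls are written $D(z,r)=B_\rho(z,r^\beta)$, so that
\[
 D(z,r)\subset B(z,r)\subset D(z,8r),\qquad tD(z,r)\subset B(z,tr)\quad(t\ge1).
\]
Hence \eqref{accr} holds whenever $B\subset E\subset16B$ for a ball $B$. Iterating geometric doubling, we see that an $r$-separated set has at most $C_t$ points in any ball of radius $tr$. Thus balls of radius $tr$ with $r$-separated centers have bounded overlap. We fix
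\[
 L=24\max(C,\kappa,\Lambda),\qquad\sigma=L^4,\qquad\eta=\min(\alpha/2,1/4).
\]
Then every ball $B$ satisfies
\begin{equation}\label{bmo}
 \inf_c\int_B|T^*b_2-c|^2\,d\mu\le\Gamma^2\mu(LB).
\end{equation}

Let $V(x,y)=\mu(B(x,2d(x,y)))+\mu(B(y,2d(x,y)))$. Both balls lie in $B_\rho(y,24^\beta\rho(x,y))$, so $V(x,y)\lesssim\lambda(y,\rho(x,y))$, and $|K|\lesssim1/V$. Define
\[
 P_ru(y)=\int_{d(x,y)\ge r}\Big(\frac r{d(x,y)}\Big)^\eta\frac{u(x)}{V(x,y)}\,d\mu(x).
\]
The integral of $1/V(\cdot,y)$ over an annulus $\{s\le d(\cdot,y)<2s\}$ is at most $1$. Summing over $s=2^jr$, and then applying Schur's test to the symmetric kernel of $P_r$, we get
\begin{equation}\label{schur}
 P_r1\lesssim1,\qquad\|P_ru\|_2\lesssim\|u\|_2.
\end{equation}

The kernel enters the proof in two ways. First, suppose that a bounded function $u$ vanishes outside a set $E$, and that $r\le d(x,y)\le tr$ for all $x\in E$ and $y\in E'$. Then
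\begin{equation}\label{annulus}
 |T^*u|\lesssim t^\eta P_r|u|\lesssim t^\eta\|u\|_\infty\qquad\text{a.e.\ on }E'.
\end{equation}
Second, let $u\in L^\infty(\mu)$ and $B=B(z,r)$. On $B$ we have, modulo constants,
\begin{equation}\label{defT}
 \begin{split}
 T^*u&=T^*(u1_{LB})+R_Bu,\\
 R_Bu(y)&=\int_{X\setminus LB}[K(x,y)-K(x,z)]u(x)\,d\mu(x).
 \end{split}
\end{equation}
This is an identity when $u$ has bounded support, and it is the definition of $T^*u$ in general; changing $B$ only changes the constant. For $y\in B$ and $x\notin LB$ we have $\rho(x,y)\ge C\rho(y,z)$ by the choice of $L$. Therefore
\begin{equation}\label{tail}
 |R_Bu(y)|\lesssim\int_{X\setminus LB}\Big(\frac r{d(x,y)}\Big)^{2\eta}\frac{|u(x)|}{V(x,y)}\,d\mu(x)\lesssim\|u\|_\infty,\qquad y\in B.
\end{equation}

\section{Dyadic systems and adapted martingales}

Let $r_k=\delta^kr_0$, where $r_0>0$, and $\delta\in(0,1/16]$ is a constant to be fixed in Lemma~\ref{cubes} in terms of $N$ and $A_0$. A \emph{dyadic system} is a finite sequence $\D_0,\dots,\D_J$ of Borel partitions of $X$, each refining the one before, such that every \emph{cube} $Q\in\D_k$ has a center $z_Q$ with
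\begin{equation}\label{cube}
 B(z_Q,r_k/8)\subset Q\subset B_Q:=B(z_Q,2r_k).
\end{equation}
Cubes satisfy \eqref{accr}, and for each $k$ the balls $\sigma B_Q$, $Q\in\D_k$, have bounded overlap. Cubes of different generations are regarded as different. For two cubes, $Q\subset P$ means that $Q$ is $P$ or one of its descendants.

We use Carleson's embedding theorem in the following form.

\begin{lem}\label{carleson}
Let numbers $a_Q\ge0$ and Borel sets $S_Q$ satisfy $\sum_{Q:\,S_Q\subset\Omega}a_Q\le\mu(\Omega)$ for every Borel set $\Omega$. If $\Phi$ is a Borel function and $|c_Q|\le\Phi$ everywhere on $S_Q$, then $\sum_Qa_Q|c_Q|^2\le\|\Phi\|_2^2$.
\end{lem}

\begin{proof}
If $|c_Q|^2>t$, then $S_Q\subset\{\Phi^2>t\}$. Hence $\sum_{Q:\,|c_Q|^2>t}a_Q\le\mu(\Phi^2>t)$. Integrate over $t>0$.
\end{proof}

For an accretive $b$, put
\[
 E_k^b\varphi=\sum_{Q\in\D_k,\ \mu(Q)>0}\frac{\int_Qb\varphi\,d\mu}{\int_Qb\,d\mu}\,1_Q,\qquad\Delta_k^b=E_{k+1}^b-E_k^b\quad(0\le k<J).
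\]
The superscript is omitted when $b=1$. The function $\Delta^b_k\varphi$ is constant on each cube of $\D_{k+1}$, and $\int_Qb\,\Delta_k^b\varphi\,d\mu=0$ for $Q\in\D_k$.

\begin{lem}\label{mart}
For $\varphi\in L^2(\mu)$ we have $\|E_J^b\varphi\|_2\le a^{-1}\|b\varphi\|_2$ and
\[
 \big\|\max_k|E_k^b\varphi|\big\|_2^2+\sum_k\|\Delta_k^b\varphi\|_2^2\lesssim\|\varphi\|_2^2.
\]
Moreover, $\|E_J^b\varphi-\varphi\|_2\to0$ as $r_J\to0$, uniformly in the dyadic system.
\end{lem}

\begin{proof}
We have $|E_k^b\varphi|\le a^{-1}|E_k(b\varphi)|$. This gives the first bound, and Doob's inequality gives the bound for $\Phi=\max_k|E_k^b\varphi|$. Next, almost everywhere,
\[
 (E_{k+1}b)\,\Delta_k^b\varphi=\Delta_k(b\varphi)-(E_k^b\varphi)\,\Delta_kb,\qquad|E_{k+1}b|\ge a.
\]
By orthogonality, $\sum_k\|\Delta_k(b\varphi)\|_2^2\le\|b\varphi\|_2^2$, and the numbers $a_Q=\|1_Q\Delta_kb\|_2^2$, $Q\in\D_k$, satisfy $\sum_{Q\subset P}a_Q\le\|b\|_\infty^2\mu(P)$ for every cube $P$. Summing over the maximal cubes in $\Omega$ gives $\sum_{Q\subset\Omega}a_Q\lesssim\mu(\Omega)$. Lemma~\ref{carleson} with $S_Q=Q$ now yields $\sum_k\|(E_k^b\varphi)\Delta_kb\|_2^2\lesssim\|\Phi\|_2^2$, and the square function estimate follows.

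By the first bound and density, it suffices to prove the convergence for Lipschitz $\varphi$ of bounded support. Then $|E_J^b\varphi-\varphi|\lesssim r_J\operatorname{Lip}(\varphi)$ almost everywhere, and for $r_J\le1$ the difference vanishes outside a fixed ball.
\end{proof}

\section{Testing on balls}

This is the only section which uses weak boundedness or the regularity of $\rho$. The latter provides, for each $t>1$, a number $\gamma_t>0$ such that
\begin{equation}\label{sep}
 d\big(D(z,r),X\setminus D(z,tr)\big)\ge\gamma_tr.
\end{equation}
Indeed, let $x$ be in the first set and $y$ in the second. With $\epsilon=(t-1)/2$ we get $(1+2\epsilon)r^\beta\le\rho(z,y)\le(1+\epsilon)r^\beta+A(\epsilon)(8d(x,y))^\beta$. We first dispose of the easy half of the theorem.

\begin{lem}\label{converse}
We have $\Gamma\lesssim\|T\|+1$.
\end{lem}

\begin{proof}
Let $D=D(z,r)$ and $B=B(z,r)$. Clearly $|\T(1_D,1_D)|\lesssim\|T\|\mu(D)$. On $D$ we have, modulo constants,
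\[
 T^*b_2=T^*(b_21_{\kappa D})+T^*(b_21_{LB\setminus\kappa D})+R_Bb_2.
\]
The first term has $L^2$ norm $\lesssim\|T\|\mu(\kappa D)^{1/2}$. The other two are $\lesssim1$ in modulus on $D$, by \eqref{sep}, \eqref{annulus} and \eqref{tail}. The same argument applies to $Tb_1$.
\end{proof}

Put $\tau_B=T^*(b_21_{LB})$. Let $\Theta$ be the smallest number such that $\Theta\ge\Gamma$ and
\begin{equation}\label{testing}
 \int_B\big(|\tau_B|^2+|T(b_11_{LB})|^2\big)\,d\mu\le\Theta^2\mu(\sigma B)\qquad\text{for all balls }B.
\end{equation}
The later sections will show that $\|T\|\lesssim\Theta$. This is enough because of the next lemma.

\begin{lem}\label{test}
For every integer $n\ge1$ we have $\Theta\lesssim C_n\Gamma+n^{-1/2}\|T\|$.
\end{lem}

\begin{proof}
By symmetry we only consider $\tau_B$. By \eqref{bmo}, \eqref{defT} and \eqref{tail}, there are constants $t_B$ with
\begin{equation}\label{osc}
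 \int_B|\tau_B-t_B|^2\,d\mu\lesssim\Gamma^2\mu(LB).
\end{equation}
Let $B=B(z,r)$. The $\rho$-balls $D(z,8(1+1/n)^ir)$, $0\le i\le n$, lie between $B$ and $24B$. Hence two consecutive ones $D\subset D'$ satisfy $\mu(D'\setminus D)\le\mu(LB)/n$. Write
\[
 \int_Db_1\tau_{LB}\,d\mu=\T(1_D,1_D)+\T(1_D,1_{D'\setminus D})+\T(1_D,1_{L^2B\setminus D'}).
\]
In modulus, the first term is at most $\Gamma\mu(LB)$ by weak boundedness, the second is $\lesssim n^{-1/2}\|T\|\mu(LB)$, and the third is at most $C_n\mu(LB)$ by \eqref{sep} and \eqref{annulus}. Take $C_n\ge1$ and put $\Theta_n=C_n\Gamma+n^{-1/2}\|T\|$. Accretivity and \eqref{osc} for the ball $LB$ give
\begin{equation}\label{const}
 \begin{split}
 a|t_{LB}|\mu(B)&\le\Big|\int_Db_1\tau_{LB}\,d\mu\Big|+\int_D|b_1|\,|\tau_{LB}-t_{LB}|\,d\mu\\
 &\lesssim\Theta_n\mu(L^2B).
 \end{split}
\end{equation}

Now assume that $\mu(B)>0$. The two ratios $\mu(L^2B')/\mu(B')$ with $B'\in\{B,L^2B\}$ have product $\mu(\sigma B)/\mu(B)$. Choose $B'$ with the smaller ratio. Then \eqref{const} for $B'$ gives $|t_{LB'}|^2\mu(B)\lesssim\Theta_n^2\mu(\sigma B)$. Also $|\tau_B-\tau_{LB'}|\lesssim1$ on $B$, by \eqref{annulus}. Using \eqref{osc} for $LB'$, we conclude that
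\[
 \int_B|\tau_B|^2\,d\mu\lesssim\mu(B)+\Gamma^2\mu(L^2B')+|t_{LB'}|^2\mu(B)\lesssim\Theta_n^2\mu(\sigma B).\qedhere
\]
\end{proof}

\section{Estimates for functions with a gradient}

Let $G$ be a bounded Borel function. A square integrable Borel function $U\colon X\to[0,\infty)$ is a \emph{gradient of $G$ at scale $r$} if for every ball $B$, of any radius, there is a number $G_B$ with
\begin{equation}\label{grad}
 |G(x)-G_B|\le(r_B/r)^\eta\,U(x)\qquad\text{for all }x\in B.
\end{equation}
In this case $t^\eta U$ is a gradient at scale $tr$. The number $G_B$ need not be an average of $G$. Since \eqref{grad} holds at every point, a difference of two such numbers is controlled by an \emph{infimum} of $U$. This is what compensates for the enlarged ball in \eqref{testing}.

\begin{lem}\label{local}
Let $U$ be a gradient of $G$ at scale $r$, and let $B$ be a ball of radius $r$. If $f\in L^2(\mu)$ vanishes outside $B$ and $\int f\,d\mu=0$, then
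\[
 \big|\big\langle f,T^*\big(b_2(G-G_{\sigma B})\big)\big\rangle\big|\lesssim\Theta\,\|f\|_2\,\|1_{\sigma B}(U+P_rU)\|_2.
\]
\end{lem}

\begin{proof}
We use the splitting \eqref{defT}. Let $y\in B$ and $x\notin LB$. Applying \eqref{grad} to $B(y,2d(x,y))$ and to $\sigma B$, we get
\[
 |G(x)-G_{\sigma B}|\le|G(x)-G(y)|+|G(y)-G_{\sigma B}|\lesssim\Big(\frac{d(x,y)}r\Big)^\eta(U(x)+U(y)).
\]
By \eqref{tail} and \eqref{schur}, it follows that $|R_B(b_2(G-G_{\sigma B}))|\lesssim P_rU+U$ on $B$. For a ball $S$, write $u_S=b_2(G-G_{\sigma S})1_{LS}$. It remains to show that
\begin{equation}\label{near}
 \|1_BT^*u_B\|_2\lesssim\Theta\|1_{\sigma B}U\|_2.
\end{equation}

We do this by shrinking the ball. Let $s_n=4^{-n}r$ and $\mathcal B_0=\{B\}$. For $n\ge1$, let $\mathcal B_n$ be the finite list of balls of radius $s_n$ centered at the points of a maximal $s_n$-separated subset of $B$. Each $\mathcal B_n$ covers $B$, and
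\begin{equation}\label{overlap}
 \sum_{S\in\mathcal B_n}1_{\sigma S}\lesssim1_{\sigma B},\qquad|u_S|\lesssim4^{-n\eta}1_{LS}U\quad(S\in\mathcal B_n).
\end{equation}
For $y\in B$, let $S_n(y)$ be the first ball of $\mathcal B_n$ containing $y$, and set
\[
 H_n(y)=(T^*u_{S_n(y)})(y).
\]
Let $H_n=0$ outside $B$. Then $H_0=1_BT^*u_B$, and by \eqref{overlap},
\[
 \|H_n\|_2^2\le\|T\|^2\sum_{S\in\mathcal B_n}\|u_S\|_2^2\longrightarrow0\qquad(n\to\infty).
\]

Let $S=S_n(y)$ and $S'=S_{n+1}(y)$. These balls meet, so $tS'\subset tS$ for all $t\ge2$. Hence
\[
 u_S-u_{S'}=u_S1_{LS\setminus LS'}+(G_{\sigma S'}-G_{\sigma S})\,b_21_{LS'}.
\]
Distances between points of $LS\setminus LS'$ and points of $S'$ lie between $s_n$ and $2Ls_n$, so \eqref{annulus} applies to the first term. For the second, comparing both constants with $G(x)$ at an arbitrary $x\in\sigma S'$ gives $|G_{\sigma S'}-G_{\sigma S}|\lesssim4^{-n\eta}\inf_{\sigma S'}U$. Thus, for almost every $y\in B$,
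\[
 |H_n(y)-H_{n+1}(y)|\lesssim4^{-n\eta}\Big(P_{s_n}(1_{\sigma B}U)(y)+|\tau_{S'}(y)|\inf_{\sigma S'}U\Big).
\]
By \eqref{testing} and \eqref{overlap},
\[
 \sum_{S'\in\mathcal B_{n+1}}\Big(\inf_{\sigma S'}U\Big)^2\int_{S'}|\tau_{S'}|^2\,d\mu\le\Theta^2\sum_{S'\in\mathcal B_{n+1}}\int_{\sigma S'}U^2\,d\mu\lesssim\Theta^2\|1_{\sigma B}U\|_2^2.
\]
Together with \eqref{schur}, this gives $\|H_n-H_{n+1}\|_2\lesssim4^{-n\eta}\Theta\|1_{\sigma B}U\|_2$. Summing over $n\ge0$ proves \eqref{near}.
\end{proof}

\section{The paraproduct}

In this section we fix an arbitrary dyadic system and a bounded function $\varphi$ of bounded support. Sums run over the generations $0\le k<J$. For $Q\in\D_k$ put $f_Q=1_Qb_1\Delta_k^{b_1}\varphi$. Only finitely many of these functions are non-zero, each has integral zero, and $\sum_Q\|f_Q\|_2^2\lesssim\|\varphi\|_2^2$ by Lemma~\ref{mart}.

\begin{lem}\label{para}
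If $\Phi$ is a Borel function and $|c_Q|\le\Phi$ on $\sigma B_Q$ for every $Q$, then
\[
 \sum_Q|c_Q\langle f_Q,T^*b_2\rangle|\lesssim\Gamma\|\varphi\|_2\|\Phi\|_2.
\]
\end{lem}

\begin{proof}
Let $h$ be a representative of $T^*b_2$, and let $Q\in\D_k$. On each child of $Q$ the function $f_Q$ is a multiple of $b_1$, and its integral over $Q$ is zero. Hence
\[
 \langle f_Q,h\rangle=\langle f_Q,E^{b_1}_{k+1}h\rangle=\langle f_Q,\Delta_k^{b_1}h\rangle.
\]
Put $a_Q=\|1_Q\Delta_k^{b_1}h\|_2^2$. By the Cauchy--Schwarz inequality and Lemma~\ref{carleson}, it suffices to prove that $\sum_{Q:\,\sigma B_Q\subset\Omega}a_Q\lesssim\Gamma^2\mu(\Omega)$ for Borel sets $\Omega$.

Let $P$ run over the maximal cubes with $\sigma B_P\subset\Omega$. For $Q\subset P$, the number $a_Q$ does not change if $h$ is replaced by $1_P(h-c)$. So Lemma~\ref{mart} and \eqref{bmo} give $\sum_{Q\subset P}a_Q\lesssim\Gamma^2\mu(LB_P)$. It remains to see that the balls $LB_P\subset\Omega$ have bounded overlap. We know this within each generation. Let $x\in LB_P$, where $P\in\D_j$ and $j\ge1$, and let $\hat P$ be the parent of $P$. The ball $\sigma B_{\hat P}$ contains $x$, and it meets $X\setminus\Omega$ by maximality, while $\sigma B_P$ does not. Therefore
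\[
 r_j\le d(x,X\setminus\Omega)\le4\sigma r_{j-1}.
\]
For a given $x$, this leaves boundedly many values of $j$.
\end{proof}

\begin{prop}\label{half}
For $0\le k<J$, let $G_k$ be a bounded function of bounded support with a gradient $U_k$ at scale $2r_k$. Then
\[
 \Big|\sum_k\T(\Delta_k^{b_1}\varphi,G_k)\Big|\lesssim\Theta\|\varphi\|_2\Big(\big\|\max_k|G_k|\big\|_2^2+\sum_k\|U_k\|_2^2\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
For $Q\in\D_k$ let $c_Q=(G_k)_{\sigma B_Q}$. The sum on the left equals
\[
 \sum_k\sum_{Q\in\D_k}\big\langle f_Q,T^*\big(b_2(G_k-c_Q)\big)\big\rangle+\sum_Qc_Q\langle f_Q,T^*b_2\rangle.
\]
Apply Lemma~\ref{local} with $B=B_Q$ to each term of the first part. By the Cauchy--Schwarz inequality, bounded overlap and \eqref{schur}, this part is $\lesssim\Theta\|\varphi\|_2(\sum_k\|U_k\|_2^2)^{1/2}$ in modulus. For the second part, \eqref{grad} allows us to use Lemma~\ref{para} with $\Phi=\max_k(|G_k|+\sigma^\eta U_k)$.
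\end{proof}

\section{Random dyadic systems and averaged martingales}

We now produce the functions to which Proposition~\ref{half} will be applied.

\begin{lem}\label{cubes}
There is $\delta\in(0,1/16]$, depending only on $N$ and $A_0$, with the following property. Given $x_0\in X$, $r_0>0$ and $J$, there is a random dyadic system in which $x_0$ is always the center of a cube of $\D_0$, and such that for each ball $B$ and each $k$ there is an event $\mathcal E_k(B)$ with
\[
 \Prob(\mathcal E_k(B))\lesssim(r_B/r_k)^{1/2},
\]
outside of which $B$ is contained in a single cube of $\D_k$.
\end{lem}

\begin{proof}
Fix and enumerate maximal $r_k$-separated sets $Z_k$, with $x_0\in Z_0$. Let the variables $\xi_{k,z}$, for $0\le k\le J$ and $z\in Z_k$, be independent and uniform on $[0,1/2]$. Let $p_k(x)$ be the first $z\in Z_k$ which minimizes
\[
 \ell_{k,z}(x)=d(x,z)+\xi_{k,z}r_k.
\]
Then $d(x,p_k(x))<3r_k/2$, and $p_k=z$ on $B(z,r_k/4)$ for each $z\in Z_k$. Define
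\[
 \pi_k=p_k\circ p_{k+1}\circ\dots\circ p_J,\qquad\D_k=\{\pi_k^{-1}(z):z\in Z_k\},
\]
and let $\pi_{J+1}$ be the identity. The maps $\pi_k$ are jointly measurable in $(\xi,x)$, and the partitions are nested. Summing a geometric series gives $d(x,\pi_k(x))<2r_k$. If $z\in Z_k$ and $d(x,z)<r_k/8$, then $d(\pi_{k+1}(x),z)<r_k/8+2r_{k+1}\le r_k/4$, and so $\pi_k(x)=z$. This proves \eqref{cube}.

Let $B=B(x,r)$. For $0<s\le r_j$, let $\mathcal F_j(s)$ be the event that
\[
 |\ell_{j,z}(x)-\ell_{j,w}(x)|\le2s\quad\text{for some distinct }z,w\in Z_j\cap B(x,3r_j).
\]
There are boundedly many pairs $z,w$, and each contributes probability at most $8s/r_j$. So $\Prob(\mathcal F_j(s))\le C_1s/r_j$, where $C_1$ depends only on $N$ and $A_0$. We fix $\delta$ so that $3C_1\delta\le\delta^{1/2}$. Outside $\mathcal F_j(s)$, the map $p_j$ is constant on $B(x,s)$. Indeed, if it takes two values $z\ne w$ there, then both lie in $B(x,3r_j)$, and the $2$-Lipschitz function $\ell_{j,z}-\ell_{j,w}$ is $\le0$ at one point of $B(x,s)$ and $\ge0$ at another.

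If $r>r_k$, let $\mathcal E_k(B)$ be the whole probability space. Otherwise $r_{n+1}<r\le r_n$ for some $n\ge k$. Let $\mathcal E_k(B)$ be the intersection of the events $\mathcal F_j(3r_{j+1})$ for $k\le j<\min(n,J)$, together with $\mathcal F_J(r)$ if $n>J$. For these $j$ we have $\pi_{j+1}(B)\subset B(x,3r_{j+1})$. So if any one of the listed events fails, then $\pi_k$ is constant on $B$. The events are independent, and $\Prob(\mathcal F_j(3r_{j+1}))\le\delta^{1/2}$. Hence $\Prob(\mathcal E_k(B))$ is at most $(r_n/r_k)^{1/2}$ if $n\le J$, and at most $(r_J/r_k)^{1/2}C_1r/r_J$ if $n>J$. Both bounds are $\lesssim(r/r_k)^{1/2}$.
\end{proof}

\begin{prop}\label{average}
Let $b$ be accretive. Let $\psi$ be bounded, vanish outside $B(x_0,r_0/8)$, and satisfy $\int b\psi\,d\mu=0$. With the random system of Lemma~\ref{cubes}, define
\[
 G_k(x)=\E\big[E_k^b\psi(x)\big],\qquad0\le k\le J.
\]
Then $G_0=0$, each $G_k$ is bounded with bounded support, and $G_k$ has a gradient $U_k$ at scale $r_k$ such that
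\[
 \big\|\max_k|G_k|\big\|_2^2+\sum_k\|U_k\|_2^2\lesssim\|\psi\|_2^2.
\]
\end{prop}

\begin{proof}
The ball $B(x_0,r_0/8)$ always lies in one cube of $\D_0$. Hence $E_0^b\psi=0$, and every $E_k^b\psi$ vanishes outside $B(x_0,2r_0)$. Also $|E_k^b\psi|\lesssim\|\psi\|_\infty$. The bound for $\max_k|G_k|\le\E\max_k|E_k^b\psi|$ follows from Lemma~\ref{mart}. By the same lemma and Fubini's theorem, the functions
\[
 v_j(x)=\big(\E|\Delta_j^b\psi(x)|^2\big)^{1/2}
\]
satisfy $\sum_j\|v_j\|_2^2\lesssim\|\psi\|_2^2$.

Let $B$ be a ball and let $\mathcal E=\mathcal E_{j+1}(B)$. Outside $\mathcal E$, the function $\Delta_j^b\psi$ is constant on $B$. So the number $c_j=\E[1_{\mathcal E^c}\Delta_j^b\psi(x)]$ is the same for all $x\in B$. Since $\Prob(\mathcal E)\le1$ and $\eta\le1/4$, the Cauchy--Schwarz inequality gives, for every $x\in B$,
\[
 \big|\E[\Delta_j^b\psi(x)]-c_j\big|=\big|\E[1_{\mathcal E}\Delta_j^b\psi(x)]\big|\le\Prob(\mathcal E)^{1/2}v_j(x)\lesssim(r_B/r_j)^\eta v_j(x).
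\]
Sum this over $j<k$. We obtain \eqref{grad} at scale $r_k$, with $(G_k)_B=\sum_{j<k}c_j$ and with $U_k$ a constant multiple of $\sum_{j<k}\delta^{\eta(k-j)}v_j$. Convolution with a summable sequence is bounded on $\ell^2$, so $\sum_k\|U_k\|_2^2\lesssim\sum_j\|v_j\|_2^2$.
\end{proof}

\section{Synthesis}

We can now finish the proof of Theorem~\ref{main}. Dyadic systems exist for every $J$, so Lemma~\ref{mart} gives $\|\varphi\|_2\le a^{-1}\|b_i\varphi\|_2$ for all $\varphi\in L^2(\mu)$. That is, $|b_i|\ge a$ almost everywhere. Hence $\|T\|\lesssim\Theta$ will follow once we show that
\begin{equation}\label{goal}
 |\T(\varphi,\psi)|\lesssim\Theta\|\varphi\|_2\|\psi\|_2
\end{equation}
for bounded functions $\varphi,\psi$ which vanish outside some ball $B$ of positive measure.

We first reduce to the case $\int b_1\varphi\,d\mu=\int b_2\psi\,d\mu=0$. By upper doubling there is a constant $C_2$ such that $C_2^{-j}\mu(\sigma^jB)$ is bounded in $j\ge0$. So $\mu(\sigma^{j+1}B)\le2C_2\mu(\sigma^jB)$ for some $j$, and after enlarging $B$ we may assume that $\mu(\sigma B)\lesssim\mu(B)$. Choose $\varphi_0=c1_{LB}$ so that $\int b_1(\varphi-\varphi_0)\,d\mu=0$. Accretivity gives $\|\varphi_0\|_2\lesssim\|\varphi\|_2$, and \eqref{testing} gives
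\[
 |\T(\varphi_0,\psi)|\lesssim|c|\,\Theta\mu(\sigma B)^{1/2}\|\psi\|_2\lesssim\Theta\|\varphi\|_2\|\psi\|_2.
\]
Thus we may replace $\varphi$ by $\varphi-\varphi_0$. We then treat $\psi$ in the same way, with a new ball.

Choose $x_0$ and $r_0$ so that both functions vanish outside $B(x_0,r_0/8)$. For a given $J$, take the random system of Lemma~\ref{cubes}, and put $F_k=\E[E_k^{b_1}\varphi]$ and $G_k=\E[E_k^{b_2}\psi]$. These functions are not random, and $F_0=G_0=0$. Therefore
\begin{align*}
 \T(F_J,G_J)&=\sum_{k=0}^{J-1}\big[\T(F_{k+1}-F_k,G_k)+\T(F_{k+1},G_{k+1}-G_k)\big]\\
 &=\E\sum_{k=0}^{J-1}\T(\Delta_k^{b_1}\varphi,G_k)+\E\sum_{k=0}^{J-1}\T(F_{k+1},\Delta_k^{b_2}\psi).
\end{align*}
Proposition~\ref{average} provides gradients of $G_k$ and $F_{k+1}$. After multiplication by $2^\eta$ and $(2/\delta)^\eta$, respectively, they are gradients at scale $2r_k$. So Proposition~\ref{half} and its transpose apply to the two sums for every realization of the dyadic system, and they give
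\[
 |\T(F_J,G_J)|\lesssim\Theta\|\varphi\|_2\|\psi\|_2
\]
uniformly in $J$. By Lemma~\ref{mart}, $F_J\to\varphi$ and $G_J\to\psi$ in $L^2(\mu)$ as $J\to\infty$. This proves \eqref{goal}.

Combining the result with Lemma~\ref{test}, we arrive at
\[
 \|T\|\lesssim\Theta\lesssim C_n\Gamma+n^{-1/2}\|T\|,
\]
with implicit constants independent of $n$. Since $\|T\|$ is finite, a large fixed $n$ allows us to absorb the last term, and $\|T\|\lesssim\Gamma$ follows. The converse is Lemma~\ref{converse}, and so Theorem~\ref{main} is proved.\qed

\end{document}
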